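# A short proof of the isomorphism theorems for graded twistings of function algebras on finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with cyclic centre, and let $T$ be a central subgroup with $\operatorname{Hom}(G/T,T)=1$. Under each of three further cohomological hypotheses, Bichon and Paradis showed that two graded twistings of $\mathcal O(G)$ along $T$ are isomorphic if and only if the defining actions are equivalent. We give one elementary proof, about a page long, which covers all three cases and needs none of the cohomological hypotheses. It extracts an automorphism of $G$ directly from an isomorphism of the dual Hopf algebras.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero, and $\widehat A=\operatorname{Hom}(A,k^\times)$ for a group $A$.

### Definitions

Let $G$ be a finite group and $\Gamma$ a finite cyclic group. A *cocentral action* $(i,\alpha)$ of $\Gamma$ on $G$ consists of an embedding $i:\widehat\Gamma\to Z(G)$ and a homomorphism $\alpha:\Gamma\to\operatorname{Aut}(G)$ such that each $\alpha_g$ fixes $i(\widehat\Gamma)$ pointwise. The function algebra $\mathcal O(G)$ is then $\Gamma$-graded by
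$$\mathcal O(G)_g=\{a : a(x\,i(\chi))=\chi(g)\,a(x)\ \text{ for all }x\in G,\ \chi\in\widehat\Gamma\}.$$
The *graded twisting* $\mathcal O(G)^{i,\alpha}$ was introduced by Bichon, Neshveyev and Yamashita [BNY]. It is the Hopf algebra with underlying coalgebra $\mathcal O(G)$ and product
$$(a\cdot b)(x)=a(x)\,b(\alpha_g(x))\qquad(a\in\mathcal O(G)_g).$$

Following [BP], two cocentral actions $(i,\alpha)$ and $(j,\beta)$ are called

- *equivalent* if there are $u\in\operatorname{Aut}(\Gamma)$ and $f\in\operatorname{Aut}(G)$ with $i(\chi\circ u)=f(j(\chi))$ and $f^{-1}\alpha_gf=\beta_{u(g)}$ for all $\chi$ and $g$;
- *weakly equivalent* if there are $u\in\operatorname{Aut}(\Gamma)$ and an isomorphism $\theta:G/j(\widehat\Gamma)\to G/i(\widehat\Gamma)$ with $\theta^{-1}\bar\alpha_g\theta=\bar\beta_{u(g)}$ for all $g$.

Bars denote induced automorphisms of quotient groups. One may also define the product using $\alpha_g^{-1}$ in place of $\alpha_g$. This substitution preserves both relations, so the convention is immaterial.

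### Known results

**Standing hypotheses.** The centre $Z(G)$ is cyclic, so $i$ and $j$ have the same image $T$. We put $H=G/T$ and $m=|T|=|\Gamma|$, and assume $\operatorname{Hom}(H,T)=1$.

Consider the following assertions.

- **(I)** The Hopf algebras $\mathcal O(G)^{i,\alpha}$ and $\mathcal O(G)^{j,\beta}$ are isomorphic.
- **(E)** The actions $(i,\alpha)$ and $(j,\beta)$ are equivalent.
- **(W)** The actions $(i,\alpha)$ and $(j,\beta)$ are weakly equivalent.

The three main isomorphism theorems of Bichon and Paradis say that, under the standing hypotheses:

- **(a)** (I) ⇔ (E) ⇔ (W) if $\operatorname{Aut}(H)$ and $\operatorname{Aut}(T)$ act trivially on $H^2(H,T)$, for instance if $|H^2(H,T)|\le2$ [BP, Theorem 3.1].
- **(b)** (I) ⇔ (E) ⇔ (W) if $m=2$ and $H^2(H,k^\times)$ is cyclic [BP, Theorem 3.3].
- **(c)** (I) ⇔ (E) if $m$ is prime and $H^2(H,k^\times)$ has order $1$ or $m$ [BP, Theorem 4.27].

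I know of no stronger results and no other proofs. The introduction of [BP] describes the cohomological assumptions as "difficult to overcome".

### What is new

**Theorem A.** *Under the standing hypotheses alone,* (I) ⇔ (E).

Thus $m$ is arbitrary, and nothing is assumed about $H^2$. Theorem A contains (c). The remaining assertions of (a) and (b) are pure group theory.

**Proposition B** (from [BP]). *Under the hypotheses of* (a) *or* (b), (E) ⇔ (W).

We prove both statements in full, and so recover (a), (b) and (c) at full strength.

The proofs of (a) and (b) in [BP] use universal cocentral quotients and strong gradings. The proof of (c) is much longer. It uses the cleftness theorem for finite-dimensional extensions to present abelian cocentral extensions by "$m$-data", classifies these presentations, computes the datum of a twisting, and finally compares cohomology classes.

Our proof of Theorem A uses none of these tools and no cocycles. Its inputs are orthogonality of the characters of $T$ and the fact that the group-like elements of a group algebra are the group elements. It also avoids [BP, Lemma 2.8], which enters all three original proofs but needs an additional hypothesis (see §5.1).

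Some ingredients are classical or come from [BP]. The Lemma in §2 is the standard observation on central automorphisms, as in [BP, Lemma 2.15]. The group $GU$ in Step 3 is the group of homogeneous units familiar from Clifford theory [Da]. Step 4 is a dual form of the computation in [BP, Lemma 2.13]. Section 4 follows [BP] in using the classical criterion for lifting automorphisms to an extension [We]. The new argument is Steps 1–3.

## 2. Preliminaries

### Removing $i$ and $j$ from the notation

The embedding $i$ identifies $\Gamma$ with $\widehat T$ by $g\mapsto g_i$, where $g_i(i(\chi))=\chi(g)$. Similarly $j$ gives $g\mapsto g_j$. We use the first identification for $\alpha$ and the second for $\beta$, and regard both as homomorphisms $\widehat T\to\operatorname{Aut}(G)$.

Every $f\in\operatorname{Aut}(G)$ preserves $T$. The condition $i(\chi\circ u)=f(j(\chi))$ says that $u(g)_j=g_i\circ f$, so it merely defines $u$ in terms of $f$. After replacing $f$ and $\theta$ by their inverses, the two relations read:

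- **(E)** There is $f\in\operatorname{Aut}(G)$ with $f\alpha_g=\beta_{g\circ f^{-1}}f$ for all $g\in\widehat T$.
- **(W)** There are $\theta\in\operatorname{Aut}(H)$ and $\nu\in\operatorname{Aut}(T)$ with $\theta\bar\alpha_g=\bar\beta_{g\circ\nu^{-1}}\theta$ for all $g\in\widehat T$.

### The dual Hopf algebra

For $g\in\widehat T$ put
$$e_g=\frac1m\sum_{t\in T}g(t)^{-1}t\in kT.$$
These are nonzero orthogonal central idempotents of $kG$ with sum $1$, and $te_g=g(t)e_g$ for $t\in T$.

Let $K_\alpha$ be the dual Hopf algebra of $\mathcal O(G)^{i,\alpha}$. Twisting does not change the coalgebra, so $K_\alpha=kG$ as an algebra, with the usual counit. If $a\in\mathcal O(G)$ has degree $h$, then $a(xe_g)=\delta_{g,h}\,a(x)$. Hence the coproduct of $K_\alpha$ is
$$\Delta_\alpha(x)=\sum_{g\in\widehat T}xe_g\otimes\alpha_g(x)\qquad(x\in G).\tag{1}$$
In particular, $\Delta_\alpha(t)=t\otimes t$ for $t\in T$.

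Let $\pi:kG\to kH$ be the natural map. Its kernel is the ideal generated by the elements $t-1$ with $t\in T$, and $\pi(e_g)=\delta_{g,1}$. For $x\in G$ we obtain
$$(\pi\otimes\mathrm{id})\Delta_\alpha(x)=\pi(x)\otimes x,\tag{2}$$
$$(\mathrm{id}\otimes\pi)\Delta_\alpha(xe_g)=xe_g\otimes\pi\alpha_g(x).\tag{3}$$
For (3), note that the algebra map $(\mathrm{id}\otimes\pi)\Delta_\alpha$ sends $t\in T$ to $t\otimes1$, and therefore sends $e_g$ to $e_g\otimes1$.

By (2), $\pi:K_\alpha\to kH$ is a Hopf algebra map, where $kH$ has its usual coproduct. All of this applies equally to the dual $K_\beta$ of $\mathcal O(G)^{j,\beta}$.

### The hypothesis $\operatorname{Hom}(H,T)=1$

Put $n=|H/[H,H]|$. The hypothesis says exactly that $\gcd(n,m)=1$.

**Lemma.** *Let $L$ be a group and $N$ a central subgroup of order dividing $m$. If two homomorphisms $\phi,\psi:G\to L$ agree on $T$ and agree modulo $N$, then $\phi=\psi$.*

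*Proof.* Since $N$ is central, $x\mapsto\phi(x)\psi(x)^{-1}$ is a homomorphism $G\to N$. It kills $T$, so the order of its image divides both $n$ and $m$. ∎

## 3. Proof of Theorem A

If $f$ is as in (E), then $f(e_g)=e_{g\circ f^{-1}}$. By (1), the linear extension of $f$ is a Hopf algebra isomorphism $K_\alpha\to K_\beta$. So (E) implies (I).

Conversely, let $F:K_\alpha\to K_\beta$ be a Hopf algebra isomorphism. Put
$$\rho=\pi F:K_\alpha\to kH,$$
which is a surjective Hopf algebra map. Let $U=(kT)^\times$. This is a central subgroup of $(kG)^\times$, and $G\cap U=T$.

**Step 1. If $\rho(e_g)\ne0$, then $\alpha_g=\mathrm{id}$.**

The group $S=F^{-1}(T)$ consists of central group-like elements of $K_\alpha$. So $N=\pi(S)$ is a central subgroup of $H$ of order dividing $m$. Let $\sigma:kG\to k[H/N]$ be the natural map. It factors through $\rho$, because $\ker\rho$ is generated by the elements $s-1$ with $s\in S$.

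Since $kH$ is cocommutative, $\rho\otimes\rho$ takes the same value on $\Delta_\alpha(x)$ and on its flip. The same is therefore true of $\rho\otimes\sigma$. As $\sigma(e_h)=\delta_{h,1}$, this gives, for $x\in G$,
$$\sum_h\rho(xe_h)\otimes\sigma\alpha_h(x)=\sum_h\rho\alpha_h(x)\otimes\sigma(xe_h)=\rho(x)\otimes\sigma(x).$$
Multiplying by $\rho(x^{-1}e_g)\otimes1$, we get
$$\rho(e_g)\otimes\sigma\alpha_g(x)=\rho(e_g)\otimes\sigma(x).$$
If $\rho(e_g)\neq0$, the homomorphisms $\pi\alpha_g,\pi:G\to H$ thus agree modulo $N$. They also agree on $T$, so the Lemma gives $\pi\alpha_g=\pi$. Now $\alpha_g$ and $\mathrm{id}_G$ agree on $T$ and modulo $T$, so the Lemma gives $\alpha_g=\mathrm{id}$.

**Step 2. $F(G)\subseteq GU$ and $F(T)=T$.**

For $x\in G$, formula (1) and Step 1 give
$$(\pi\otimes\mathrm{id})\Delta_\beta(F(x))=(\rho\otimes F)\Delta_\alpha(x)=\sum_g\rho(x)\rho(e_g)\otimes F(\alpha_g(x))=\rho(x)\otimes F(x).$$
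Write $F(x)=\sum_{y\in G}\lambda_y\,y$. By (2), the left side equals $\sum_y\lambda_y\,\pi(y)\otimes y$. Hence $\pi(y)=\rho(x)$ whenever $\lambda_y\ne0$. So the unit $F(x)$ is supported on a single coset of $T$:
$$F(x)=yc\quad\text{with }y\in G,\ c\in U,\ \pi(y)=\rho(x).\tag{4}$$

In particular, $\rho$ restricts to a group homomorphism $G\to H$. This is surjective, since its image spans $kH$, so its kernel has order $m$. If $x$ lies in the kernel, then $F(x)\in kT$ is central, so $x$ is central. Since $Z(G)$ is cyclic, the kernel is $T$.

Thus $F(T)$ consists of $m$ group-like elements of $kT$, and $F(T)=T$.

**Step 3. There is $f\in\operatorname{Aut}(G)$ with $f|_T=F|_T$, $\pi f=\rho$, and $F(x)\in f(x)U$ for all $x\in G$.**

The homomorphism $G\to GU/G$ induced by $F$ has abelian target and kills $T$. Hence $F(x)^n\in G$ for all $x\in G$. In (4) this means $c^n\in G\cap U=T$. Since $\gcd(n,m)=1$, there is $t\in T$ with $t^n=c^n$. Replacing $(y,c)$ by $(yt,t^{-1}c)$, we may assume that $c$ lies in
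$$V=\{v\in U:v^n=1\}.$$
The group $V$ is central, and $G\cap V=T\cap V=1$. So $F$ maps $G$ into the direct product $GV=G\times V$.

Let $f:G\to G$ be the first component of this homomorphism. Then $F(x)\in f(x)U$. We have $f|_T=F|_T$ because $F(T)=T$, and $\pi f=\rho$ by (4). The last equality gives $\ker f\subseteq T$, and $f$ is injective on $T$. Hence $f$ is an automorphism.

**Step 4. The automorphism $f$ satisfies (E).**

Fix $g\in\widehat T$ and put $g'=g\circ f^{-1}$, so that $F(e_g)=f(e_g)=e_{g'}$. Each element of $U$ acts on $e_{g'}$ by a nonzero scalar. So for $x\in G$, the element $w=F(xe_g)$ is a nonzero multiple of $f(x)e_{g'}$.

Since $\pi F=\pi f=\bar f\pi$, we have
$$(\mathrm{id}\otimes\pi)\Delta_\beta F=(F\otimes\bar f\pi)\Delta_\alpha.$$
Evaluating at $xe_g$ and using (3) on both sides gives
$$w\otimes\pi\beta_{g'}f(x)=w\otimes\pi f\alpha_g(x).$$
So $\beta_{g'}f$ and $f\alpha_g$ agree modulo $T$. They also agree on $T$, and the Lemma shows that they are equal. This proves Theorem A. ∎

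## 4. Proof of Proposition B

(E) implies (W), with $\theta=\bar f$ and $\nu=f|_T$.

For the converse, assume first the hypothesis of (a), and let $\theta,\nu$ be as in (W). Choose a set-theoretic section $s:H\to G$ with $s(1)=1$. Define the cocycle $\tau:H\times H\to T$ by $s(a)s(b)=\tau(a,b)s(ab)$.

By hypothesis, $\nu\circ\tau$ and $\tau\circ(\theta\times\theta)$ are both cohomologous to $\tau$. So there is $\mu:H\to T$ with
$$\nu(\tau(a,b))\,\mu(ab)=\mu(a)\,\mu(b)\,\tau(\theta(a),\theta(b)).$$
This identity says that the bijection
$$f(t\,s(a))=\nu(t)\,\mu(a)\,s(\theta(a))\qquad(t\in T,\ a\in H)$$
is an automorphism of $G$. It induces $\theta$ on $H$. It restricts to $\nu$ on $T$, since taking $a=b=1$ gives $\mu(1)=1$.

By (W), the maps $f\alpha_g$ and $\beta_{g\circ f^{-1}}f$ agree modulo $T$. They also agree on $T$, so the Lemma gives (E).

Now assume the hypothesis of (b). Then $\widehat H$ has odd order $n$, so squaring is surjective on $\widehat H$. The sequence $1\to\{\pm1\}\to k^\times\xrightarrow{2}k^\times\to1$ gives an exact sequence
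$$\widehat H\xrightarrow{2}\widehat H\to H^2(H,\{\pm1\})\to H^2(H,k^\times)\xrightarrow{2}H^2(H,k^\times).$$
Thus $H^2(H,T)$ embeds in the subgroup of elements of order at most $2$ of a cyclic group. It has order at most $2$, and we are in case (a). ∎

## 5. Remarks

Nothing in this section is used above.

For the first two remarks, let $G=\mathbb Z/M$ with $M$ even, and let $T$ have order $2$. Let the nontrivial element of $\widehat T$ act as multiplication by $\ell$, where $\ell^2\equiv1\pmod M$. Then $\mathcal O(G)$ is the group algebra of $\widehat G\cong\mathbb Z/M$, graded by parity. Its twisting is the group algebra for the law
$$a*b=a+\ell^ab.$$

### 5.1. A gap in the earlier proofs

To show that an isomorphism respects the gradings, [BP] uses its Lemma 2.8. That lemma states that twisting does not change the universal cocentral quotient Hopf algebra. Its proof shows that the defining ideal is unchanged, but the product on the quotient can change.

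Take $M=6$ and $\ell=-1$. The twisting of $k[\mathbb Z/6]$ is then $kS_3$. Both Hopf algebras are cocommutative, so each is its own universal cocentral quotient, and they are not isomorphic. Here $H=\mathbb Z/3$, so the hypotheses of (a), (b) and (c) all hold.

The issue does not arise when the action fixes all of $Z(G)$. Steps 1 and 2 prove $F(T)=T$ without that assumption, so the three theorems of [BP] are correct as stated.

### 5.2. The hypothesis $\operatorname{Hom}(H,T)=1$ cannot be dropped

Take $M=8$ and $\ell=5$. The first four $*$-powers of $1$ are $1,6,7,4$. So $1$ has order $8$, and the twisted group is cyclic. The twisting is therefore isomorphic to $\mathcal O(G)$, although the action is not equivalent to the trivial one.

### 5.3. New cases

The group $\mathrm{SL}_r(\mathbb F_q)$, with $r\ge2$, has cyclic centre of order $\gcd(r,q-1)$. It is perfect unless $r=2$ and $q\le3$. In those two cases its centre and its abelianization have coprime orders. So Theorem A applies for all $r$ and $q$ and every $m$ dividing $\gcd(r,q-1)$. This removes from [BP, Theorem 5.2] both the primality assumption and the exceptions $(r,q)=(2,9),(3,4)$.

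For example, let $q=p$ be prime and $m\ge3$, so that $r\ge3$. Every automorphism of $\mathrm{SL}_r(\mathbb F_p)$ is $\operatorname{ad}(d)$ or $\operatorname{ad}(d)\gamma$ for a unique $d\in\mathrm{PGL}_r(\mathbb F_p)$, where $\gamma$ is the inverse transpose [Di, Chapter IV]. Exactly those of the first kind fix $T$ pointwise.

Fix a generator $g$ of $\widehat T$. An action is then given by $\alpha_g=\operatorname{ad}(d)$ with $d^m=1$. In (E), an automorphism of the first kind conjugates $d$. The automorphism $\gamma$ inverts $T$, so it replaces $d$ by its transpose, which is conjugate to $d$. Hence:

> *For $p$ prime and $m\ge3$ dividing $\gcd(r,p-1)$, the isomorphism classes of graded twistings of $\mathcal O(\mathrm{SL}_r(\mathbb F_p))$ by $\mathbb Z/m$ correspond bijectively to the conjugacy classes of elements $d\in\mathrm{PGL}_r(\mathbb F_p)$ with $d^m=1$.*

If $\omega\in\mathbb F_p^\times$ has order $m$, then $d=\operatorname{diag}(\omega,1,\dots,1)$ and $d^{-1}$ are not conjugate in $\mathrm{PGL}_r(\mathbb F_p)$. Their actions nevertheless satisfy (W), with $\theta=\mathrm{id}$ and $\nu$ the inversion. So Proposition B, unlike Theorem A, does need a hypothesis beyond the standing ones.

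## References

**[BNY]** J. Bichon, S. Neshveyev, M. Yamashita, *Graded twisting of categories and quantum groups by group actions*, Ann. Inst. Fourier (Grenoble) **66** (2016), 2299–2338.

**[BP]** J. Bichon, M. Paradis, *Some isomorphism results for graded twistings of function algebras on finite groups*, arXiv:2003.05172 (2020). Statement numbers refer to the arXiv version.

**[Da]** E. C. Dade, *Compounding Clifford's theory*, Ann. of Math. (2) **91** (1970), 236–290.

**[Di]** J. Dieudonné, *La géométrie des groupes classiques*, 3rd ed., Springer, 1971.

**[We]** C. Wells, *Automorphisms of group extensions*, Trans. Amer. Math. Soc. **155** (1971), 189–194.
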